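\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\dee}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\res}{\mathop{\mathrm{Res}}}
\newcommand{\pa}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\rm}{\end{rmrk}}

\begin{document}

\title{The C.~Neumann system: \\ steepness and exponential stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
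\maketitle

\begin{abstract}
\noindent
A point mass on $S^n$ in a non-constant quadratic potential is an integrable
system whose Hamiltonian is in general far from convex in the actions.
We prove that it is nevertheless steep in the sense of Nekhoroshev at every
regular torus, for every $n$ and all multiplicities of the eigenvalues of the
potential. The steepness indices are bounded in terms of $n$ alone.
Consequently, under any small analytic perturbation, all motions starting in a
compact part of the regular region keep their actions for exponentially long
times. The same holds for the Lagrange top.

The proof treats the monodromy group of the spectral curves as a symmetry
group. If steepness fails along an arc, the Ax--Schanuel theorem forces the
corresponding momentum to vanish. The Hodge--Riemann inequality and the
geometry of real hyperelliptic curves then show that there is no such arc.
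\end{abstract}

\section{Introduction}

The system of C.~Neumann is a natural test case for perturbation theory in many
degrees of freedom. A point mass is confined to the sphere $S^n$, and the
potential is a quadratic form in the ambient co-ordinates.
Its integrals and its relation to hyperelliptic curves are explained by
Moser~\cite{Moser} and Mumford~\cite{Mumford}.
Dullin, Richter, Veselov and Waalkens~\cite{DRVW} computed the actions.
Dullin and Han{\ss}mann~\cite{DH} treated potentials with multiple eigenvalues,
for which the system gains a continuous symmetry and may become
superintegrable. Kn\"orrer~\cite{Knoerrer} verified Kolmogorov's non-degeneracy
condition near hyperbolic critical values, and \cite{DH} records the question
whether it holds at all regular values.

Kolmogorov's condition controls most motions of a perturbed system.
To control all of them one turns to Nekhoroshev's theorem~\cite{Nek77,Nek79},
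which requires the Hamiltonian to be a \emph{steep} function of the actions.
This does not follow from non-degeneracy: $I_1^2-I_2^2$ is non-degenerate, and
yet a perturbation of size $\varepsilon$ can move the actions with
speed~$\varepsilon$. In concrete systems steepness is usually derived from
quasi-convexity, as for the central motion~\cite{BF}, or from sufficient
conditions on a finite jet, see~\cite{Barbieri} and the references there.
For the Neumann system the Hessian takes every possible signature, so
quasi-convexity fails on whole chambers. A jet condition would have to be
checked at each torus, with an order that is not known in advance.

Our main result, Theorem~\ref{thm:steep}, is that the Neumann system is steep at
\emph{every} regular torus. There is no restriction on the dimension or on the
non-constant quadratic potential, no exceptional set, and the indices have a
bound that depends only on~$n$. An arbitrary polynomial in the angular momenta
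may be added to the Hamiltonian, which brings in the Lagrange top.
Regularity cannot be dropped: the rulings found in~\cite{DH} on the boundary of
the Energy--Casimir image are lines along which steepness fails.

By the criterion of Ilyashenko~\cite{Ilyashenko} and Niederman~\cite{Niederman}
we have to exclude arcs of critical points of the Hamiltonian on affine
subspaces of action space. These subspaces have arbitrary real slopes, so the
arcs are not algebraic. The tool for such a problem is the Ax--Schanuel
theorem~\cite{BCFN,BT}, which was used in a related way for the generic rank of
the Betti map~\cite{ACZ}. A dimension count alone leaves open the subvarieties
on which the monodromy group is small, and we do not attempt to classify them.
Instead we derive a conservation law that is valid whatever the monodromy
group is, and combine it with positivity.

Section~\ref{sec:neumann} expresses the actions as periods and computes the
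Hessian. This residue calculation, of a kind familiar from finite-gap
theory~\cite{BK}, also gives Kolmogorov's condition at all regular values.
Section~\ref{sec:hodge} contains the central argument, formulated for a general
variation of Hodge structure. We apply it to the Neumann system in
Section~\ref{sec:steep} and draw the dynamical conclusions in
Section~\ref{sec:flow}.

\section{The Neumann System}
\label{sec:neumann}

Let the potential have the distinct eigenvalues $b_0<\dots<b_\ell$ with
multiplicities $m_\sigma$, where $\sum m_\sigma=n+1$. We assume $n\ge2$ and
$\ell\ge1$. Write $x=(x_0,\dots,x_\ell)$ and $y=(y_0,\dots,y_\ell)$ with
$x_\sigma,y_\sigma\in\R^{m_\sigma}$. On
$T^*S^n=\{|x|=1,\ x\cdot y=0\}$ the Hamiltonian is
\[
   H=\frac12|y|^2+\frac12\sum_{\sigma=0}^\ell b_\sigma|x_\sigma|^2 .
\]
The angular momenta satisfy
$J_\sigma^2=|x_\sigma|^2|y_\sigma|^2-(x_\sigma\cdot y_\sigma)^2$.
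We have $J_\sigma=0$ for $m_\sigma=1$. For $m_\sigma=2$ we take the signed
angular momentum, and for $m_\sigma\ge3$ the non-negative root. Put
$\Sigma=\{\sigma: m_\sigma\ge2\}$ and $d=\ell+|\Sigma|$.

\subsection{Integrals and regular values}

With $A(z)=\prod(z-b_\sigma)$ define polynomials $U,V,W$ by
\[
   \frac UA=\sum\frac{|x_\sigma|^2}{z-b_\sigma},\qquad
   \frac VA=\sum\frac{x_\sigma\cdot y_\sigma}{z-b_\sigma},\qquad
   \frac WA=1+\sum\frac{|y_\sigma|^2}{z-b_\sigma}.
\]
Then $U$ and $W$ are monic of degrees $\ell$ and $\ell+1$, and $\deg V<\ell$.
The monic polynomial $R=UW-V^2=\prod_{i=0}^{2\ell}(z-e_i)$ satisfies
\begin{equation}\label{eq:R}
   \frac{R}{A^2}=\sum\Bigl(\frac{F_\sigma}{z-b_\sigma}
   +\frac{J_\sigma^2}{(z-b_\sigma)^2}\Bigr)
   =\frac1z+\frac{2H}{z^2}+O(z^{-3}),
\end{equation}
where the $F_\sigma$ are the Uhlenbeck integrals in their degenerate form,
see~\cite{DH}. In particular
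\begin{equation}\label{eq:HJ}
   H=\sum b_\sigma-\frac12\sum e_i,\qquad
   R(b_\sigma)=J_\sigma^2A'(b_\sigma)^2 .
\end{equation}
Since $\sum F_\sigma=1$, the Integral mapping $(F,J)$ takes values in a
$d$--dimensional affine space. We call a value \emph{regular} if $R$ has simple
zeros and $J_\sigma\ne0$ whenever $m_\sigma\ge3$.

\begin{lemma}\label{lem:regular}
The zeros $u_1,\dots,u_\ell$ of $U$ and the zeros of $R$ are real, and can be
ordered so that
\[
   e_0\le b_0\le e_1\le u_1\le e_2\le b_1\le\dots\le u_\ell\le e_{2\ell}\le b_\ell .
\]
Over the regular values $(F,J)$ is a submersion.
\end{lemma}

\begin{proof}
On the dense set where all $x_\sigma\neq0$ and all $V(u_j)\ne0$ we have
$b_{j-1}<u_j<b_j$, $R(u_j)=-V(u_j)^2<0$ and $R(b_\sigma)\ge0$. As $R<0$ near
$-\infty$, these signs locate all $2\ell+1$ zeros. The inequalities extend by
continuity.

If $R$ has simple zeros, then $U,V,W$ have no common zero. Hence
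$(U,V,W)\mapsto R$ is a submersion: $W\delta U-2V\delta V$ takes every value
modulo $U$, and $U\delta W$ supplies the rest. Moreover
$(x_\sigma,y_\sigma)\ne0$, so
$(|x_\sigma|^2,x_\sigma\cdot y_\sigma,|y_\sigma|^2,J_\sigma)$ is a submersion to
the cone given by the formula for $J_\sigma^2$, with $J_\sigma=0$ if
$m_\sigma=1$. Thus phase space maps submersively to the variety of all
$(U,V,W,J)$ obeying the second equation in~\eqref{eq:HJ}. This variety maps
submersively to that of the pairs $(R,J)$, which has the co-ordinates $(F,J)$.
\end{proof}

\noindent
We call $[e_{2j-1},e_{2j}]$ the \emph{gaps} and $[e_{2\sigma},e_{2\sigma+1}]$ the
\emph{bands}, with $e_{2\ell+1}=\infty$. The bifurcation values, at which a gap
or a band shrinks to a point, are the ones we have excluded,
cf.~\cite{DRVW,DH}. If $m_\sigma=1$, then one end of the band of $b_\sigma$ is
\emph{fixed} at $b_\sigma$. Every configuration of distinct $e_i$ with these
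properties occurs: choose $u_j$ inside the gaps, interpolate $V$ from
$V(u_j)^2=-R(u_j)$ and put $W=(R+V^2)/U$.

\subsection{Actions and frequencies}

For $m_\sigma\ge3$ the vectors $x_\sigma,y_\sigma$ stay in a fixed plane. The
regular invariant tori are therefore the Liouville tori of subsystems with all
$m_\sigma\le2$. They have dimension $d$, and $H$ is a function of $d$
(generalized) action variables~\cite{DH,Nek72}. On the curve
\[
   \Gamma:\ \zeta^2=R(z)\qquad\text{consider}\qquad
   \alpha=\frac{\zeta\,\dee z}{A(z)} .
\]
Fix a regular value $c$, and lift a small loop around its $j$th gap to a cycle
$\gamma_j$ on~$\Gamma$.

\begin{proposition} {\em (Actions)} \label{prop:actions}
Near $c$ the analytic functions $J_\sigma$, $\sigma\in\Sigma$, and
\begin{equation}\label{eq:I}
   I_j=\frac1{2\pi\ii}\oint_{\gamma_j}\alpha
   =\frac1\pi\int_{e_{2j-1}}^{e_{2j}}\frac{\sqrt{-R}}{|A|}\,\dee z
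   +\sum|J_\sigma|
\end{equation}
are action variables, up to a constant invertible affine transformation. Here
$\gamma_j$ is suitably oriented, and the sum is over those $\sigma$ for which
$b_\sigma$ is an end of the $j$th gap at~$c$.
\end{proposition}

\begin{proof}
The second equality follows by shrinking $\gamma_j$ and collecting residues.
We may assume that all $m_\sigma\le2$. Where $J_\sigma\ne0$ for all
$\sigma\in\Sigma$, let $\psi_\sigma$ be the polar angle of $x_\sigma$. From
$|x_\sigma|^2=U(b_\sigma)/A'(b_\sigma)$ we get
\[
   y\cdot\dee x=\sum_j\frac{V(u_j)}{2A(u_j)}\,\dee u_j
   +\sum_{\sigma\in\Sigma}J_\sigma\,\dee\psi_\sigma,
   \qquad V(u_j)^2=-R(u_j).
\]
On a torus this form is thus pulled back from a product of $\ell$ ovals and
$|\Sigma|$ circles. Its periods are constant linear combinations of the $I_j$
and $J_\sigma$. The $d$ periods are independent functions, so the matrix is
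invertible. The relation extends across $J_\sigma=0$ by analyticity.
\end{proof}

\noindent
The regular values with $J_\sigma=0$ for some $m_\sigma=2$ are regular values of
the system in which this $m_\sigma$ is replaced by~$1$, with the same $R$, $H$
and $I_j$. So we first assume $J_\sigma\neq0$ for all $\sigma\in\Sigma$.
Let $P_\sigma\in\Gamma$ be the point over $b_\sigma$ at which $\alpha$ has
residue $J_\sigma$, and $P_\sigma^*$ the other point over~$b_\sigma$.

Complete the $\gamma_j$ to a canonical basis by cycles $\gamma_j'$, which are
sums of cycles around finite bands. There is a unique form
\[
   w=\frac{N(z)\,\dee z}{\zeta},\qquad N\text{ monic of degree }\ell,\qquad
   \oint_{\gamma_j}w=0 .
\]
The polynomial $N$ is real and has one zero inside each gap, so $N(e_i)\ne0$.
All periods of $w$ are real. In the local parameter $\tau=z^{-1/2}$,
\begin{equation}\label{eq:infty}
   \alpha=-2\bigl(\tau^{-2}+H+O(\tau^2)\bigr)\dee\tau,\qquad
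   w=-2\bigl(\tau^{-2}+O(1)\bigr)\dee\tau .
\end{equation}
It is essential for what follows that $\alpha$ and $w$ have the same principal
part at infinity.

Variations $\delta$ are always taken at fixed $z$. The form
$\delta\alpha=\delta R\,\dee z/(2\zeta A)$ is holomorphic except for simple poles
at $P_\sigma,P^*_\sigma$. For a form $\phi=\dee\Phi$ of the second kind we use
Riemann's relation
\begin{equation}\label{eq:riemann}
   \pa{\phi}{\phi'}:=\sum_j\Bigl(\oint_{\gamma_j}\!\phi\oint_{\gamma_j'}\!\phi'
   -\oint_{\gamma_j'}\!\phi\oint_{\gamma_j}\!\phi'\Bigr)
   =2\pi\ii\sum\res(\Phi\phi').
\end{equation}
Applied to $w$ and $\delta\alpha$ it gives the frequencies
\begin{equation}\label{eq:freq}
   \frac{\partial H}{\partial I_j}=\frac14\oint_{\gamma_j'}w,\qquad
   \frac{\partial H}{\partial J_\sigma}=\frac14\int_{P^*_\sigma}^{P_\sigma}w .
\end{equation}
The former are not all zero, since a function on $\Gamma$ cannot have just one
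simple pole. We also need that for a polynomial $M$
\begin{equation}\label{eq:principal}
   \delta\int\frac{M\,\dee z}{\zeta}=-\frac{M(e_i)\,\delta e_i}{\zeta}+O(1)
   \qquad\text{near }z=e_i .
\end{equation}

\begin{proposition} {\em (Hessian)} \label{prop:hessian}
The Hessian of $H$ with respect to the actions is the quadratic form
\[
   -\frac14\sum_{e_i\text{ not fixed}}\frac{N(e_i)}{A(e_i)}\,(\delta e_i)^2 .
\]
The terms with even $i$ are positive and those with odd $i$ are negative. The
Hessian is non-degenerate at every regular value.
\end{proposition}

\begin{proof}
Apply \eqref{eq:riemann} to $\delta w$ and $\delta\alpha$. By \eqref{eq:freq},
four times the Hessian is minus the sum of the residues at the $e_i$. There
$\delta\alpha=-(\delta e_i/A(e_i)+O(\zeta))\,\dee\zeta$, and
\eqref{eq:principal} gives the formula. The signs follow by counting the zeros
of $N$ and $A$ to the right of $e_i$. Near a regular value with $m_\sigma=2$ and
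$J_\sigma=0$ we have $e_i-b_\sigma=J_\sigma^2g$ for one $i$, with $g$ analytic
and nonzero. The corresponding term then tends to a nonzero multiple of
$(\delta J_\sigma)^2$.
\end{proof}

\noindent
If all $m_\sigma\ge2$ the signature is $(\ell+1,\ell)$. If all $m_\sigma=1$,
either end of each finite band can be the fixed one, and every signature
$(k,n-k)$ occurs. Whenever both entries are at least $2$, the Hessian is
indefinite on every hyperplane and $H$ is not quasi-convex.

\subsection{Null arcs}

Let $h$ be an analytic function of $I\in\R^d$, and let $\pi_E$ be the orthogonal
projection onto a subspace $E$. For $0<r\le\rho$ put
\begin{equation}\label{eq:m}
   m(r)=\inf_{I,\,E}\ \max_{0\le r'\le r}\ \min_{v\in E,\ |v|=r'}
   |\pi_E\nabla h(I+v)| ,
\end{equation}
where $|I-I^0|\le\rho$ and $E\neq0$ is orthogonal to $\nabla h(I)$. Then $h$ is
\emph{steep at $I^0$ with index $\kappa$} if $\nabla h(I^0)\ne0$ and, for some
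$\rho,C>0$, we have $m(r)\ge Cr^\kappa$ for all small~$r$.

A \emph{null arc} is a non-constant real analytic arc $I(t)$ with
\begin{equation}\label{eq:null}
   \nabla h(I(t'))\cdot\dot I(t)=0\qquad\text{for all }t,t' .
\end{equation}
This notion is invariant under affine changes of the actions. The following is
Niederman's criterion~\cite{Niederman}, in the form in which we need it.

\begin{lemma}\label{lem:niederman}
If $h$ is analytic near the closed ball of radius $2\rho$ about $I^0$ and has
neither critical points nor null arcs there, then $m(r)=Cr^\kappa(1+o(1))$ as
$r\to0$, with $C>0$ and $\kappa\in\Q$.
\end{lemma}

\begin{proof}
The infimum in \eqref{eq:m} is attained. If it were zero, $I$ would be a
non-isolated critical point of the restriction of $h$ to $I+E$. The critical set
is analytic and so would contain an analytic arc, which is null. Hence $m$ is a
positive, bounded, globally subanalytic function and has a Puiseux expansion.
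\end{proof}

\section{Variations of Hodge Structure}
\label{sec:hodge}

In this section we study null arcs in the following general situation. The
Hodge theory that we use can be found in~\cite{PS}.

Let $S$ be a smooth complex quasi-projective variety and $(\cV,\nabla)$ an
admissible graded-polarizable variation of integral mixed Hodge structure on $S$
with types $(1,0)$, $(0,1)$, $(1,1)$. Denote by $\cH\subset\cV$ the part of
weight one, by $\pa{\cdot}{\cdot}$ its polarization, and by $\cF=F^1\cV$ the
Hodge bundle. We assume that $\cV/\cH$ is constant. Each fibre splits as
\[
   \cV=\cH^{1,0}\oplus\cH^{0,1}\oplus\cU,\qquad
   \cU=\cF\cap\bar\cF,\qquad \cF=\cH^{1,0}\oplus\cU .
\]
The spaces $\cH^{1,0}$ and $\cH^{0,1}$ are isotropic, and the Hodge--Riemann
inequality says that $\pa{a}{\bar a}\ne0$ for every nonzero $a$ in either of
them.

Let $\alpha$ be an algebraic section of $\cV$ for which
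$\delta\mapsto\nabla_\delta\alpha$ is an isomorphism $T_sS\to\cF_s$ at each
point, and let $h$ be a regular function on $S$. We work locally in a flat
trivialisation, and fix a subspace $L\subset\cV^*$ that restricts isomorphically
to $\cF_s^*$. The \emph{actions} are the functions $\lambda(\alpha(s))$,
$\lambda\in L$. The \emph{frequency} $\omega(s)\in L$ is defined by
\[
   \omega(\nabla_\delta\alpha)=\dee h(\delta)\qquad\text{for all }\delta\in T_sS .
\]
A null arc is thus a non-constant real analytic arc $s(t)$ with
$\omega(t')(\dot\alpha(t))=0$ for all $t,t'$.

\subsection{Monodromy as a symmetry}

Fix a null arc. Its Zariski closure is irreducible, and we call the smooth locus
of this closure $Z$. The arc lies in $Z$ except at a discrete set of times. We
restrict it to a short interval on which it lies in $Z$, with base point $s_0$.
Let $G$ be the identity component of the Zariski closure of the monodromy group
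of $\cV|_Z$, with Lie algebra $\fg$. Then $\fg$ is stable under complex
conjugation, maps $\cV$ into $\cH$, and satisfies
\begin{equation}\label{eq:skew}
   \pa{\xi a}{a'}=-\pa{a}{\xi a'}\qquad(\xi\in\fg,\ a,a'\in\cH).
\end{equation}
We use three known facts.

\begin{description}
\item[(A)] The group $G$ is normal in the generic Mumford--Tate
group~\cite[Theorem~1]{Andre}. Hence $\fg$ contains, with each element, its
components with respect to the Hodge bigrading at any point of $Z$.

\item[(B)] In the flat trivialisation the filtrations $\cF_s$, $s\in Z$, lie in
a single $G$--orbit, see~\cite[Theorem~1.1 and the comments following it]{GK}.

\item[(C)] In the bundle of isomorphisms $g:\cV_s\to\cV_{s_0}$, $s\in Z$, the
parallel transports form a leaf. Let $\cP$ be its Zariski closure. Locally, in
the flat trivialisation, $\cP$ is $Z\times G$ and the leaf is $g=1$. If
$Y\subset\cP$ is an algebraic subvariety, then every analytic component of the
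intersection of $Y$ with the leaf whose projection is Zariski dense in $Z$ has
codimension at least $\dim G$ in~$Y$. This is the Ax--Schanuel theorem
of~\cite[Theorem~1.3]{BT}; see also~\cite[Theorem~A]{BCFN}.
\end{description}

\noindent
The cotangent lift of the action of $G$ on $\cV$ has the momentum mapping
$\xi\mapsto\omega(\xi\alpha)$. The next lemma states that it vanishes.

\begin{lemma} {\em (Vanishing momentum)} \label{lem:noether}
Along a null arc, $\omega(t)(\xi\alpha(t))=0$ for all $\xi\in\fg$.
\end{lemma}

\begin{proof}
Lift the arc to the leaf $g=1$ and let $Y\subset\cP$ be the Zariski closure of
the lift, an irreducible variety. Define $\omega(s,g)\in L$ by
\[
   \omega(s,g)(g\nabla_\delta\alpha)=\dee h(\delta)\qquad
   \text{for all }\delta\in T_sS .
\]
This is a rational mapping on $\cP$, regular along the arc and equal to
$\omega(t)$ there. Let $\Lambda\subset L$ be the span of the $\omega(t)$. As the
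arc is null, the following hold on it:
\[
   h(s)\text{ is constant},\qquad \omega(s,g)\in\Lambda,\qquad
   \lambda(g\alpha(s))\text{ is constant for each }\lambda\in\Lambda .
\]
They are algebraic conditions, so they hold on $Y$. Take a tangent vector
$(\delta,\xi g)$, $\xi\in\fg$, at a smooth point $(s,g)$ of $Y$. Differentiate the
third condition and then put $\lambda=\omega(s,g)$. This gives
\begin{equation}\label{eq:tangent}
   0=\omega(s,g)(g\nabla_\delta\alpha+\xi g\alpha)
   =\dee h(\delta)+\omega(s,g)(\xi g\alpha)=\omega(s,g)(\xi g\alpha).
\end{equation}

It remains to see that every $\xi$ occurs. At all but countably many points of
the arc, each component of $Y\cap\{g=1\}$ through the point contains the arc. By
(C) the fibre of the local holomorphic mapping $g:Y\to G$ has codimension at
least $\dim G$ at such a point. This mapping is therefore a submersion on a
non-empty open set of smooth points of $Y$. On that set \eqref{eq:tangent} holds
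for all $\xi\in\fg$. Since $Y$ is irreducible, it holds wherever $\omega(s,g)$ is
defined on $Y$, in particular on the arc.
\end{proof}

\subsection{Positivity}

At a point of the arc the derivative of $\cF$ is described by the
Kodaira--Spencer mapping $\Theta$. This is the endomorphism of $\cV$ that
vanishes on $\cH^{0,1}$, maps $\cF$ into $\cH^{0,1}$, and satisfies
$\dot\eta\equiv\Theta\eta \bmod\cF$ for every section $\eta(t)$ of $\cF$. Note
that $\Theta^2=0$. Let $\theta$ agree with $\Theta$ on $\cH$ and vanish on $\cU$.
Its conjugate $\bar\theta$ vanishes on $\cF$ and maps $\cH^{0,1}$ into
$\cH^{1,0}$.

By (B) we can write $\cF(t)=g(t)\cF(t_0)$ with $g(t)\in G$ and $g(t_0)=1$. Then
$\Theta$ is the sum of the components of $\dot g(t_0)$ of types $(-1,1)$ and
$(-1,0)$, and $\theta$ is the first of these. So (A) gives
\begin{equation}\label{eq:ing}
   \Theta,\ \theta,\ \bar\theta\in\fg .
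\end{equation}

\begin{theorem} {\em (Rigidity of null arcs)} \label{thm:hodge}
Suppose that along a null arc there is a real class $w(t)\in\cH$ such that
$\alpha-w\in\cF$ and the restriction of $\omega$ to $\cH$ is a nonzero multiple
of $\pa{w}{\cdot}$. Write $w=p+\bar p$ and $\dot w=q+\bar q$ with
$p,q\in\cH^{1,0}$. Then, except at a discrete set of times,
\[
   \theta p=0,\qquad\theta q=0,\qquad\pa{p}{\bar q}=0 .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:noether} and its derivative along the arc give, for all
$\xi\in\fg$,
\begin{align}
   \pa{w}{\xi\alpha}&=0,\label{eq:N0}\\
   \pa{\dot w}{\xi\alpha}+\pa{w}{\xi\dot\alpha}&=0.\label{eq:N1}
\end{align}
Put $r=\theta p\in\cH^{0,1}$. Since $\dot\alpha\in\cF$, the section
$\eta=\alpha-w$ of $\cF$ has $\dot\eta\equiv-\bar q$ modulo $\cF$, whence
$\Theta\eta=-\bar q$. Therefore
\[
   \Theta w=r,\qquad\Theta\alpha=r-\bar q,\qquad
   \bar\theta w=\bar\theta\alpha=\bar r,\qquad\bar\theta\dot\alpha=0 .
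\]
We now insert four elements of $\fg$, using \eqref{eq:ing} and \eqref{eq:skew}.

First, \eqref{eq:N1} with $\xi=\bar\theta$ gives $\pa{\bar q}{\bar r}=0$.

Second, \eqref{eq:N0} with $\xi=[\Theta,\bar\theta]$ gives
\[
   0=-\pa{\Theta w}{\bar\theta\alpha}+\pa{\bar\theta w}{\Theta\alpha}
   =-\pa{r}{\bar r}+\pa{\bar r}{r-\bar q}=2\pa{\bar r}{r}.
\]
Hence $r=0$, so that $\Theta w=0$ and $\Theta\alpha=-\bar q$.

Third, \eqref{eq:N0} with $\xi=\Theta$ now reads $\pa{p}{\bar q}=0$.

Finally, take $\xi=\Theta\bar\theta\Theta=-\frac12[\Theta,[\Theta,\bar\theta]]$
in \eqref{eq:N1}. The second term vanishes because $\Theta w=0$, and we are left
with
\[
   0=-\pa{\Theta\dot w}{\bar\theta\Theta\alpha}
   =\pa{\theta q}{\overline{\theta q}} .
\]
Hence $\theta q=0$.
\end{proof}

\begin{remark}
No property of $G$ beyond (A)--(C) was used, and $\cV$ need not come from
hyperelliptic curves. If the residues, i.e.\ the image of $\alpha$ in $\cV/\cH$,
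are constant along the arc, then \eqref{eq:N1} with $\xi=\Theta$ gives
$\pa{q}{\bar q}=0$, so $w$ is constant. For the degenerate Neumann system the
residues are actions and do vary, so one more argument is needed.
\end{remark}

\section{Steepness of the Neumann System}
\label{sec:steep}

Let $h=H+f(J)$, where $f$ is a real polynomial in the $J_\sigma$. The Neumann
system itself is the case $f=0$.

\subsection{The spectral curves}

We first consider null arcs along which $J_\sigma\ne0$ for all
$\sigma\in\Sigma$. Let $S$ be the complex variety of all $(e,J)$ such that the
$e_i$ are distinct, the fixed ones are equal to the corresponding $b_\sigma$, and
$R(b_\sigma)=J_\sigma^2A'(b_\sigma)^2\ne0$ for $\sigma\in\Sigma$. It is smooth of
dimension $d$, and $h$ is a regular function on it by~\eqref{eq:HJ}.

Let $\cV$ be the part of
$H^1(\Gamma\setminus\{P_\sigma,P^*_\sigma:\sigma\in\Sigma\})$ that is odd under
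$\zeta\mapsto-\zeta$. This variation is of geometric origin and hence admissible.
We have $\cH=H^1(\Gamma)$ with the pairing \eqref{eq:riemann}, and the residues
trivialise $\cV/\cH$. The space $\cF$ consists of the odd forms with at most
simple poles at the removed points. These are exactly the forms
$\delta R\,\dee z/(2\zeta A)$, where $\deg\delta R\le2\ell$ and
$\delta R(b_\sigma)=0$ for $\sigma\notin\Sigma$. The form $\alpha$ has no residue
at infinity, so it defines an algebraic section of $\cV$, and
$\nabla\alpha:TS\to\cF$ is an isomorphism.

Take for $L$ the span of the periods over the $\gamma_j$ and of the residues at
the $P_\sigma$. The actions of Section~\ref{sec:hodge} are then those of
Proposition~\ref{prop:actions}. At real points the class of $w$ is real, and
$\alpha-w\in\cF$ by \eqref{eq:infty}. By \eqref{eq:freq},
\[
   \omega(\phi)=\frac1{8\pi\ii}\sum_j\oint_{\gamma_j'}w\oint_{\gamma_j}\phi
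   =-\frac1{8\pi\ii}\pa{w}{\phi}\qquad(\phi\in\cH).
\]
The term $f(J)$ does not contribute, because $\phi$ has no residues. Thus
Theorem~\ref{thm:hodge} applies.

\begin{lemma}\label{lem:translation}
Along such a null arc the class of $w$ is constant and
$\dot e_0=\dot e_1=\dots=\dot e_{2\ell}$.
\end{lemma}

\begin{proof}
It suffices to prove this at the times at which Theorem~\ref{thm:hodge} holds.
Write $\phi_K=K\,\dee z/\zeta$ with $\deg K<\ell$ for the holomorphic forms, and
$[K]_k$ for the coefficient of $z^k$. From \eqref{eq:riemann} and
\eqref{eq:principal} we obtain
\begin{align}
   \pa{w}{\phi_K}&=-8\pi\ii\,[K]_{\ell-1},\label{eq:p1}\\
   \pa{\dot w}{\phi_K}&=-4\pi\ii\sum_i\frac{\dot e_iN(e_i)K(e_i)}{R'(e_i)},
   \label{eq:p2}\\
   \pa{\theta\phi_K}{\phi_{\tilde K}}&=-4\pi\ii\sum_i
   \frac{\dot e_iK(e_i)\tilde K(e_i)}{R'(e_i)}.\label{eq:p3}
\end{align}
Lagrange interpolation gives $\sum_iT(e_i)/R'(e_i)=[T]_{2\ell}$ whenever
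$\deg T\le2\ell$. By a dimension count, numbers $c_i$ therefore satisfy
$\sum c_iK(e_i)/R'(e_i)=0$ for all $K$ of degree less than $\ell$ if and only if
$c_i=T(e_i)$ for a polynomial $T$ of degree at most $\ell$.

If $\theta\phi_K=0$, then \eqref{eq:p3} yields a polynomial $T_K$ with
\[
   \dot e_iK(e_i)=T_K(e_i),\qquad\deg T_K\le\ell ,
\]
and \eqref{eq:p2} becomes $\pa{\dot w}{\phi_K}=-4\pi\ii\,[T_K]_\ell$.
Let $p=\phi_K$ and $q=\phi_{\tilde K}$, both of which $\theta$ annihilates. The
polynomial $T_K\tilde K-T_{\tilde K}K$ has degree less than $2\ell$ and vanishes
at all $e_i$, so it is zero. Its coefficient of $z^{2\ell-1}$ gives, with
\eqref{eq:p1},
\[
   \pa{\dot w}{p}\pa{w}{q}=\pa{\dot w}{q}\pa{w}{p},
   \quad\text{that is,}\quad
   \pa{\bar q}{p}\pa{\bar p}{q}=\pa{\bar q}{q}\pa{\bar p}{p}.
\]
The left hand side vanishes by Theorem~\ref{thm:hodge}. Since $p\ne0$ we get
$q=0$, i.e.\ $\dot w=0$.

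Now \eqref{eq:p2} yields a polynomial $T$ of degree at most $\ell$ with
$\dot e_iN(e_i)=T(e_i)$. Then $TK-T_KN$ has degree at most $2\ell$ and vanishes
at all $e_i$, so
\begin{equation}\label{eq:TK}
   TK=T_KN .
\end{equation}
To identify $K$, let $w^*=N^*\dee z/\zeta$, with $N^*$ monic of degree $\ell$,
have zero periods around the $\ell$ finite bands. Then $N^*$ is real with one
zero inside each finite band, and all periods of $w^*$ are imaginary. The form
$w-w^*$ is holomorphic and its conjugate class is $w+w^*$. Hence
$p=\frac12(w-w^*)$ and $K=\frac12(N-N^*)$. The zeros of $N$ lie inside the gaps,
so $K$ and $N$ are coprime. By \eqref{eq:TK}, $T=cN$ for a constant $c$. As
$N(e_i)\ne0$, all $\dot e_i$ are equal to~$c$.
\end{proof}

\noindent
The first half of this proof is an infinitesimal form of the rigidity of
hyperelliptic curves in abelian varieties, cf.~\cite{Pirola}. The second half
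uses the description of isoperiodic deformations known from~\cite{BK,GS}.

\begin{proposition}\label{prop:nonull}
On the set of regular values $h$ has no critical points and no null arcs.
\end{proposition}

\begin{proof}
Suppose that there is a null arc. After shortening it, each $J_\sigma$ vanishes
either identically or nowhere. If $J_\sigma\equiv0$ with $m_\sigma=2$, we replace
$m_\sigma$ by $1$. The arc is still null for the restricted Hamiltonian, since
$\partial h/\partial J_\sigma$ does not enter~\eqref{eq:null}. Thus we may assume
$J_\sigma\neq0$ for all $\sigma\in\Sigma$. The same restriction, together with
\eqref{eq:freq}, shows that $h$ has no critical points.

By Lemma~\ref{lem:translation} all $e_i$ move with the same velocity. If one of
them is fixed, the arc is constant, a contradiction. Otherwise
$\Sigma=\{0,\dots,\ell\}$, and we can parametrise part of the arc so that
$e_i(t)=e_i(0)+t$. For $f=0$ this already contradicts \eqref{eq:HJ}, because $h$
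is constant along a null arc.

For general $f$, note that the frequencies $\partial h/\partial I_j$ are constant
along the arc. With $\omega_\sigma=\partial h/\partial J_\sigma$, differentiating
\eqref{eq:null} in $t'$ gives
\[
   \sum_\sigma\dot\omega_\sigma(t')\dot J_\sigma(t)=0,\qquad
   J_\sigma(t)^2=R_0(b_\sigma-t)/A'(b_\sigma)^2,
\]
where $R_0$ is $R$ at $t=0$. The algebraic function $J_\sigma(t)$ changes sign
around $t=b_\sigma-e_{2\ell}(0)$, where all $J_{\sigma'}$ with $\sigma'>\sigma$
are holomorphic. So the $\dot J_\sigma$ are linearly independent, and each
$\omega_\sigma$ is constant. On the other hand \eqref{eq:freq} gives
\[
   \omega_\sigma(t)=\frac12\Pi(b_\sigma-t)
   +\frac{\partial f}{\partial J_\sigma}(J(t))+\text{const},
\]
where $\Pi(z)$ is a branch of the primitive of $w$ at $t=0$. Hence $\Pi$ is an
algebraic function of $z$. This is impossible, because $w$ has a nonzero period.
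\end{proof}

\subsection{Uniform indices}

\begin{theorem} {\em (Steepness)} \label{thm:steep}
For all eigenvalues $b_0<\dots<b_\ell$ with $\ell\ge1$, all multiplicities and
every real polynomial $f$, the Hamiltonian $H+f(J)$ is a steep function of the
actions at every regular value. The index can be chosen to depend only on $n$ and
the degree of~$f$.
\end{theorem}

\begin{proof}
Steepness follows from Proposition~\ref{prop:nonull} and
Lemma~\ref{lem:niederman}. For the uniformity we use the o-minimal structure
$\R_{\rm an,exp}$, see~\cite{DM}. Fix the multiplicities, for which there are
finitely many choices, and the degree of $f$.

Let $c$ be a regular value and $B$ a ball of regular values around $c$ in which
the $J_\sigma$ that are nonzero at $c$ do not vanish. The last expression in
\eqref{eq:I}, with the sum as determined at $c$, is analytic on all of $B$.
Indeed, if $J_\sigma(c)=0$ then the same end of the band coincides with
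$b_\sigma$ throughout the connected set $B\cap\{J_\sigma=0\}$. So near any
$c'\in B$ the expression differs from the one centred at $c'$ only by terms
$\pm J_\sigma$. Compose the resulting mapping $(I,J)$ with an arbitrary element of
$GL(d,\R)$. We require that it be injective on $B$, and that its image contain
the closed ball of radius $2\rho$ about the image of $c$.

Collect $b$, the coefficients of $f$, $c$, $B$, the matrix and $\rho$ in a
parameter $\nu$. Integrals of semi-algebraic functions depending on parameters
are definable in $\R_{\rm an,exp}$~\cite{CLR}. Hence the set of admissible $\nu$
is definable, and so are the family of Hamiltonians $h_\nu$ in these action
variables and the functions $m_\nu(r)$ of \eqref{eq:m}. Therefore
\[
   \Bigl\{\lim_{r\to0}\frac{\log m_\nu(r)}{\log r}\ :\ \nu\text{ admissible}\Bigr\}
\]
is a definable subset of $\R$. By Lemma~\ref{lem:niederman} it is contained in
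$\Q$. It contains no interval, so by o-minimality it is finite. Its largest
element is an index for every regular value and every choice of action
variables.
\end{proof}

\begin{remark}
The bound on the index is not effective. The theorem does not extend to the
singular tori. Let all $m_\sigma\ge2$ and consider the relative equilibria
of~\cite[Sections~4.2 and~6.2]{DH}. On them
$\partial H/\partial J_\sigma=\sqrt{b_\sigma-\beta}$, where $\beta<b_0$ is
determined by $\sum J_\sigma/\sqrt{b_\sigma-\beta}=1$. For fixed $\beta$ this
equation defines an $\ell$--dimensional simplex on which these frequencies are
constant. If $\ell\ge2$, the simplex contains segments orthogonal to the
frequency vector, and they are null arcs.
\end{remark}

\section{Stability of the flow}
\label{sec:flow}

\subsection{Exponential stability}

We use Nekhoroshev's theorem in its original form~\cite[\S4.4]{Nek77},
\cite{Nek79}. Let $h(I)$ be analytic and steep with index $\kappa$ near a closed
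ball in $\R^d$. Let $g(I,\vartheta,X)$ be real analytic, where
$\vartheta\in\T^d$ and $X$ ranges over an open set $D\subset\R^{2N}$ with the
standard symplectic structure. Then there are $a,a'>0$, depending only on $d$ and
$\kappa$, with the following property. For small $\varepsilon>0$ the solutions of
$h+\varepsilon g$ starting in a smaller ball satisfy
$|I(t)-I(0)|\le C\varepsilon^{a'}$ for $|t|\le\exp(c\,\varepsilon^{-a})$, as long
as $X(t)$ stays in a given compact subset of~$D$.

In the superintegrable case the variables transverse to the tori range over
Gra{\ss}mannians and can leave any Darboux chart. Fass\`o~\cite{Fasso} overcame
this difficulty by means of intrinsic normal forms. Here it is simpler to use the
embedding in $\R^{2n+2}$.

\begin{theorem} {\em (Exponential stability)} \label{thm:nekh}
There are $a,a'>0$, depending only on $n$ and the degree of $f$, such that the
following holds. For every compact set $\mathcal K$ of regular values and every
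real analytic function $H_1$ on $T^*S^n$ there are $\varepsilon_0,c,C>0$ such that
for $0<\varepsilon<\varepsilon_0$ every solution of $H+f(J)+\varepsilon H_1$ that
starts over $\mathcal K$ satisfies
\[
   |F(t)-F(0)|+|J(t)-J(0)|\le C\varepsilon^{a'}
   \qquad\text{for }|t|\le\exp(c\,\varepsilon^{-a}).
\]
\end{theorem}

\begin{proof}
By compactness it suffices to work on a component $M$ of the pre-image of a small
ball of regular values. There the action variables $\mu:M\to\R^d$ generate a torus
action $\varphi_\vartheta$, the unperturbed Hamiltonian is $h\circ\mu$, and $\mu$
is proper onto its image.

Put $g(\vartheta,X)=H_1(\varphi_\vartheta X)$ and extend $g$ analytically to $X$
in a neighbourhood of $M$ in $\R^{2n+2}$. The two constraints $|x|^2-1$ and
$x\cdot y$ have nonzero Poisson bracket. By adding suitable multiples of them to
$g$ we make its Hamiltonian vector field in $X$ tangent to $M$. Consider
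$h(I)+\varepsilon g(\vartheta,X)$ with initial data $X(0)\in M$,
$\vartheta(0)=0$ and $I(0)=\mu(X(0))$. Then $X(t)$ remains on $T^*S^n$, and
\[
   \dot I=-\varepsilon\,\partial_\vartheta g=\varepsilon\{\mu,g\}
   =\frac{\dee}{\dee t}\,\mu(X),
\]
so that $I(t)=\mu(X(t))$. Since $\dot\vartheta=\nabla h(I)$, the curve
$\varphi_{\vartheta(t)}X(t)$ is the solution of $h\circ\mu+\varepsilon H_1$
starting at $X(0)$, and its actions are $I(t)$. While $I(t)$ stays close to
$I(0)$, the point $X(t)$ stays in a fixed compact subset of $M$, because $\mu$ is
proper. So the proviso in Nekhoroshev's theorem is met throughout, and
Theorem~\ref{thm:steep} gives the estimate.
\end{proof}

\subsection{The Lagrange top}

Consider a symmetric top with moments of inertia $A_1,A_1,A_3$ and potential
$\chi\cos\vartheta$, where $\chi\ne0$ and $\vartheta$ is the nutation angle.

\begin{corollary}
The Hamiltonian of the Lagrange top is steep at every regular torus, with an index
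that does not depend on the top or on the torus. Under analytic perturbations the
estimate of Theorem~\ref{thm:nekh} holds with absolute exponents.
\end{corollary}

\begin{proof}
Lift the system from $SO(3)$ to the unit quaternions $S^3\subset\R^2\times\R^2$,
cf.~\cite[Section~5.1]{DH}. Then $\cos\vartheta=|x_0|^2-|x_1|^2$, the angular
momentum has length $\frac12|y|$, and its component along the figure axis is
$\frac12(J_0-J_1)$. The Hamiltonian, multiplied by $4A_1$, becomes
\[
   \frac12|y|^2+4A_1\chi\,(|x_0|^2-|x_1|^2)
   +\frac12\Bigl(\frac{A_1}{A_3}-1\Bigr)(J_0-J_1)^2 .
\]
This is $H+f(J)$ with $\ell=1$, $m_0=m_1=2$ and $f$ quadratic.
\end{proof}

\begin{remark}
The hypothesis $\alpha-w\in\cF$ of Theorem~\ref{thm:hodge} fails for Jacobi's
geodesic flow on an ellipsoid, where the action form and the frequency form have
their poles at different points. Lemma~\ref{lem:noether} does not need this
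hypothesis, but we do not know whether that system is steep everywhere.
\end{remark}

\end{document}
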